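# Imaging Ion Breakup: an Exact Solution and Inversion of the Neutron–Tagged Two–Photon Cross Section in Ultraperipheral Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Predictions for two–photon production in ultraperipheral heavy ion collisions depend on the probability $W(b)$ that a collision at impact parameter $b$ passes the neutron tag and the exclusivity veto. Existing treatments take $W$ from a model and fold it numerically with the photon fields. We solve this leading order problem analytically, and then invert it. For any final state, mass and rapidity, the amplitude for non–overlapping extended ions is reduced to a one–dimensional integral and factorially convergent Bessel series, with an explicit remainder bound. For light leptons at central rapidity, one polarization component is exactly the Fourier transform of a source confined to the two nuclei. We use this to construct a weighted dilepton cross section which, divided by its value without absorption, is a positive local average of $W(b)$. The result holds for finite nuclear size and photon energy, and the resolution for lead ions is about 4.5 fm. The breakup and veto probabilities can therefore be measured as functions of impact parameter, with no photoabsorption cross section, opacity or hadronization model as input.

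## 1 Introduction

In an ultraperipheral collision (UPC) two ions pass without interacting strongly, and their electromagnetic fields can fuse to produce a lepton pair or another central system [1]. The same fields often excite the ions, which then emit forward neutrons. Events are accordingly sorted into the classes $0n0n$, $0nXn$ and $XnXn$. Each class samples a different range of impact parameters, and so has its own rate and transverse momentum distribution [2–5].

Harland–Lang [6] gave a systematic treatment of this effect in the `SuperChic` generator. The amplitude is weighted in impact parameter space by the square root of the survival and breakup probabilities, and transformed numerically to momentum space. The breakup probability is built from the $\gamma A\to A^*$ cross section, whose poorly known high energy part was estimated there to give an uncertainty of order 25%.

QED radiation has since been treated at next–to–leading order and with resummation [7–10]. Dyndal and Harland–Lang [11] have further shown that hadrons from ion dissociation can break the exclusivity veto. They find that this removes 5–20% of dimuon events and nearly halves the $XnXn$ photon flux used in $J/\psi$ analyses, which roughly doubles the extracted high energy photoproduction cross section. Their dominant uncertainty is a $\pm50\%$ variation of the $\gamma$Pb cross section above 16 GeV. In all of this work the impact parameter dependence of the event selection is a model input.

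In this paper we remove the need for that input. We first evaluate the amplitude underlying [6] analytically. We then show that the dilepton distribution directly measures the selection probability, locally in impact parameter. The main result is Eq. (20).

Several ingredients are well established. The semiclassical amplitude at fixed impact parameter goes back to [12], and its evaluation with two–dimensional Feynman integrals to [13]. The $\cos4\Delta\phi$ modulation and its impact parameter dependence were studied in [14–16]. Two–source interference is familiar from vector meson production [17], and complex transverse coordinates from graviton emission [18]. To our knowledge the finite–size solution, the localization of the dilepton source and the resulting inversion are new.

In Section 2.1 we set up the cross section, and in Section 2.2 we solve for the amplitude. In Sections 2.3 and 2.4 we specialize to leptons and derive the inversion. In Section 3 we apply it to the neutron classes and the acoplanarity, and obtain the tagged spectrum in closed form. We conclude in Section 4.

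## 2 Theory

### 2.1 Key ingredients

We consider identical spherical ions of charge $Z$ and Lorentz factor $\gamma$. The charge density $\varrho\ge0$ is normalized to one, is continuously differentiable, and vanishes beyond a radius $R$. Its form factor is $F(Q^2)$ and its mean square radius is $r_{\rm ch}^2$.

A system of mass $M$ and rapidity $y$ is produced by photons of energy $\omega_{1,2}=Me^{\pm y}/2$. With $\mu_a=\omega_a/\gamma$, the field of ion $a$ is the transverse gradient of

$$
\varphi_a(\mathbf s)=\int\frac{{\rm d}^2k}{(2\pi)^2}\,e^{i\mathbf k\cdot\mathbf s}\,\frac{F(k^2+\mu_a^2)}{k^2+\mu_a^2}.
$$

This satisfies

$$
(-\nabla^2+\mu_a^2)\,\varphi_a=\rho_a,\qquad \rho_a(s)=\int{\rm d}z\,\varrho\big(\sqrt{s^2+z^2}\big)\cos\mu_az. \tag{1}
$$

We place ions 1 and 2 at $\pm\mathbf b/2$. In products, the functions labelled 1 and 2 are understood to be centred on these points. For a system of transverse momentum $\mathbf q$ we define

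$$
T^{ij}(\mathbf q,\mathbf b)=\int{\rm d}^2s\;e^{-i\mathbf q\cdot\mathbf s}\,\partial^i\varphi_1\,\partial^j\varphi_2. \tag{2}
$$

After integration over the unobserved relative momentum of the photons, the cross section of [6] becomes

$$
\frac{{\rm d}\sigma}{{\rm d}\ln\omega_1\,{\rm d}\ln\omega_2\,{\rm d}^2q\,{\rm d}\Pi}=\frac{(4Z^2\alpha)^2}{(2\pi)^2}\int{\rm d}^2b\;W(b)\,\big|T^{ij}\mathcal M_{ij}\big|^2. \tag{3}
$$

Here $|e_1^ie_2^j\mathcal M_{ij}|^2{\rm d}\Pi$ is the $\gamma\gamma\to X$ cross section for polarizations $e_{1,2}$, summed over final spins.

Equation (3) uses the high energy limit and an on–shell vertex. It thus drops corrections in powers of $q$ over the hard scale, which the generator of [6] retains. As in [6], rescattering of the produced particles on the ions is neglected. Below, "exact" means exact within (3).

The function $W(b)$ is the probability of passing the event selection. In the models of [6,11] it has the form

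$$
W_{0n0n}=S(1-p)^2,\qquad W_{0nXn}=2Sp(1-p),\qquad W_{XnXn}=Sp^2. \tag{4}
$$

Here $S(b)$ is the probability of no hadronic interaction and no veto breaking, and $p(b)$ is the conditional probability that a given ion emits neutrons. In the rest of this section we assume only that $0\le W\le1$.

### 2.2 The Amplitude at Fixed Impact Parameter

All components of (2) follow from the scalar function $\Phi=\int{\rm d}^2s\,e^{-i\mathbf q\cdot\mathbf s}\varphi_1\varphi_2$. Integration by parts shows that $i\mathbf q/2-\nabla_b$ acts under the integral as a gradient on $\varphi_1$, and $i\mathbf q/2+\nabla_b$ as a gradient on $\varphi_2$. Hence

$$
T^{ij}=\big(\tfrac i2\mathbf q-\nabla_b\big)^i\big(\tfrac i2\mathbf q+\nabla_b\big)^j\,\Phi. \tag{5}
$$

We now separate the point–like field:

$$
\varphi_a=\frac{K_0(\mu_as)}{2\pi}-\chi_a(s),\qquad \chi_a(s)=\int{\rm d}z\,\chi\big(\sqrt{s^2+z^2}\big)\cos\mu_az.
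$$

Here $\chi$ is the electrostatic potential of a unit point charge minus that of $\varrho$. By the shell theorem it is non–negative and vanishes beyond $R$. Its volume integral is $-F'(0)=r_{\rm ch}^2/6$. Thus $\chi_a$ vanishes for $s>R$, and $\|\chi_a\|_1\equiv\int{\rm d}^2s\,|\chi_a|\le r_{\rm ch}^2/6$.

The product $\varphi_1\varphi_2$ then has four terms. For the point–like one we combine the two propagators with a Feynman parameter and use

$$
\int\frac{{\rm d}^2l}{(2\pi)^2}\frac{e^{-i\mathbf l\cdot\mathbf b}}{(l^2+\Delta^2)^2}=\frac{bK_1(\Delta b)}{4\pi\Delta}.
$$

The two mixed terms are of the form

$$
H[\eta,\mu]=\frac1{2\pi}\int{\rm d}^2u\;e^{-i\mathbf q\cdot\mathbf u}\,\eta(u)\,K_0(\mu|\mathbf b+\mathbf u|), \tag{6}
$$

with $\eta$ radial and supported in $u\le R$. The last term, $\chi_1\chi_2$, vanishes identically for $b\ge2R$. In that region we therefore have

$$
\Phi=\frac b{4\pi}\int_0^1{\rm d}t\;e^{-i(t-\frac12)\mathbf q\cdot\mathbf b}\,\frac{K_1(\Delta b)}{\Delta}
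-e^{-i\mathbf q\cdot\mathbf b/2}H[\chi_1,\mu_2]-e^{i\mathbf q\cdot\mathbf b/2}H[\chi_2,\mu_1]^*, \tag{7}
$$

where $\Delta^2=t(1-t)q^2+(1-t)\mu_1^2+t\mu_2^2$.

To evaluate $H$, let $\psi$ and $\vartheta$ be the azimuths of $\mathbf b$ and $\mathbf u$ relative to $\mathbf q$. For $u<b$, Graf's addition theorem [19] gives

$$
K_0(\mu|\mathbf b+\mathbf u|)=\sum_{n\in\mathbb Z}(-1)^nI_n(\mu u)K_n(\mu b)\,e^{in(\psi-\vartheta)}.
$$

The average of $e^{-iqu\cos\vartheta-in\vartheta}$ over $\vartheta$ is $(-i)^nJ_n(qu)$. With $\epsilon_0=1$ and $\epsilon_{n>0}=2$, we obtain

$$
H=\frac1{2\pi}\sum_{n\ge0}\epsilon_n\,i^n\,h_n(q)\,K_n(\mu b)\cos n\psi,\qquad h_n(q)=\int{\rm d}^2u\;\eta(u)J_n(qu)I_n(\mu u). \tag{8}
$$

The nuclear structure enters only through the coefficients $h_n$, which do not depend on $b$ or on the tag.

The series converges factorially. We have $|J_n(qu)|\le(qu/2)^n/n!$. Since $I_n(z)/z^n$ is increasing, $I_n(\mu u)\le(u/b)^nI_n(\mu b)$. Finally, for $n\ge1$,

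$$
I_n(z)K_n(z)=\int_0^\infty\frac{t\,J_n(t)^2}{t^2+z^2}\,{\rm d}t\le\frac1{2n}.
$$

The sum $H_N$ of the terms with $n\le N$ therefore obeys

$$
|H-H_N|\le\frac{\|\eta\|_1}{2\pi}\,\frac{e^{\kappa}\,\kappa^{N+1}}{(N+1)\,(N+1)!},\qquad \kappa=\frac{qR^2}{2b}, \tag{9}
$$

uniformly in $\mu$. For $R=8$ fm, $b\ge16$ fm and $q\le100$ MeV we have $\kappa\lesssim1$, and the second factor in (9) is below $10^{-3}$ at $N=5$.

The series (8) is a locally uniformly convergent sum of solutions of $(\nabla_b^2-\mu^2)H=0$. It can thus be differentiated term by term, using

$$
(\partial_{b_x}\pm i\partial_{b_y})\,K_n(\mu b)e^{in\psi}=-\mu K_{n\pm1}(\mu b)\,e^{i(n\pm1)\psi}.
$$

Equations (5), (7) and (8) give the amplitude for any process, mass and rapidity. The probability $W$ then enters through an integral with a non–negative integrand, and no Fourier transform of $W^{1/2}$ is needed. If a diffuse nuclear tail is kept, the same formulae hold for $R<b<2R$ after adding to (7) the transform of $\chi_1\chi_2$ over the overlap region.

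### 2.3 Lepton Pair Production

We now consider leptons whose mass is negligible compared with their transverse momentum $P_\perp$. Taking the $x$ axis along $\mathbf q$, we define

$$
U=T^{xx}-T^{yy},\qquad V=T^{xy}+T^{yx}.
$$

Only the $J_z=\pm2$ photon states contribute at tree level. Let $\theta$ be the lepton polar angle in the pair rest frame and $\Delta\phi$ its azimuth relative to $\mathbf q$. For one lepton helicity the amplitude is proportional to

$$
\sqrt{\hat u/\hat t}\;e^{-2i\Delta\phi}(U+iV)-\sqrt{\hat t/\hat u}\;e^{2i\Delta\phi}(U-iV),
$$

and for the other $\hat t\leftrightarrow\hat u$. On squaring, the $UV^*$ term is odd under $b_y\to-b_y$ and drops out of (3). This leaves the known angular structure [14]

$$
\frac{{\rm d}\sigma}{{\rm d}\ln\omega_1\,{\rm d}\ln\omega_2\,{\rm d}^2q\,{\rm d}\Omega}=\frac{(4Z^2\alpha)^2}{(2\pi)^2}\frac{{\rm d}\hat\sigma}{{\rm d}\Omega}\Big[\Sigma_U+\Sigma_V-a\,(\Sigma_U-\Sigma_V)\cos4\Delta\phi\Big]. \tag{10}
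$$

Here $\hat\sigma$ is the unpolarized $\gamma\gamma\to l^+l^-$ cross section, and

$$
a=\frac{\sin^2\theta}{1+\cos^2\theta},\qquad \Sigma_U(q)=\int{\rm d}^2b\;W|U|^2,\qquad \Sigma_V(q)=\int{\rm d}^2b\;W|V|^2.
$$

The two functions are separately observable. In particular, averaging the square bracket over $\Delta\phi$ with the weight $\frac12+\cos(4\Delta\phi)/a$ gives $\Sigma_V$.

The key observation is that $U$ and $V$ are the Fourier transforms of the $xx$ and $xy$ components of the traceless stress tensor

$$
\Theta^{ij}=\partial^i\varphi_1\partial^j\varphi_2+\partial^j\varphi_1\partial^i\varphi_2-\delta^{ij}\,\nabla\varphi_1\cdot\nabla\varphi_2.
$$

Its divergence is $\nabla^2\varphi_1\nabla\varphi_2+\nabla^2\varphi_2\nabla\varphi_1$. By (1), this is

$$
\nabla\cdot\Theta=\mu_1^2\varphi_1\nabla\varphi_2+\mu_2^2\varphi_2\nabla\varphi_1-\mathbf f,\qquad \mathbf f=\rho_1\nabla\varphi_2+\rho_2\nabla\varphi_1. \tag{11}
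$$

Up to a constant, $\mathbf f$ is the force density on each ion in the field of the other, and it vanishes outside the nuclei. Denoting its Fourier transform by $\tilde{\mathbf f}$, we find

$$
iq\,(U,V)=-\tilde{\mathbf f}+\tfrac i2(\mu_1^2+\mu_2^2)\,\mathbf q\,\Phi+(\mu_1^2-\mu_2^2)\,\nabla_b\Phi. \tag{12}
$$

Taking instead the curl of (11) gives

$$
q^2V=\int{\rm d}^2s\;e^{-i\mathbf q\cdot\mathbf s}\,c(\mathbf s),\qquad c=\nabla\rho_1\times\nabla\varphi_2+\nabla\rho_2\times\nabla\varphi_1-(\mu_1^2-\mu_2^2)\,\nabla\varphi_1\times\nabla\varphi_2. \tag{13}
$$

At $y=0$ we have $\mu_1=\mu_2\equiv\mu$, and the last term is absent. Although the photons fuse throughout the transverse plane, $q^2V$ is then exactly the Fourier transform of a source confined to the two nuclei. These act as a pair of slits separated by $\mathbf b$. For $b\ge2R$, (12) gives explicitly

$$
V=-\frac2q\,{\rm Im}\Big[e^{-i\mathbf q\cdot\mathbf b/2}\,\partial_{b_y}H[\rho,\mu]\Big]. \tag{14}
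$$

### 2.4 Inverting for the Breakup Probability

We work at $y=0$ and assume that $\rho(s)$ is non–increasing. By (1), this holds whenever $\varrho$ is non–increasing and $\mu R\le\pi/2$. It therefore covers a smoothly truncated Woods–Saxon density at all masses of interest. Differentiating (1) and using the radial Green function gives

$$
\varphi'(s)=\int_0^\infty{\rm d}s'\,s'\,I_1(\mu s_<)K_1(\mu s_>)\,\rho'(s')<0 .
$$

No restriction is placed on $b$ in this subsection.

Consider the transform of the data

$$
\mathcal I(r)=-\int_0^\infty{\rm d}q\;q^4J_1(qr)\,\Sigma_V(q). \tag{15}
$$

It converges absolutely, because $|J_1(qr)|\le qr/2$ and

$$
\int{\rm d}^2b\,\|c\|_2^2\le4\,\|\nabla\rho\|_2^2\,\|\nabla\varphi\|_2^2<\infty .
$$

By rotational invariance we may average over the direction of $\mathbf q$ in place of that of $\mathbf b$. The function $2\pi rJ_1(qr)/q$ is the Fourier transform of a disc of radius $r$. Equation (13) and Parseval's theorem then give

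$$
\mathcal I(r)=-\frac1r\int{\rm d}^2b\;W(b)\int{\rm d}^2s\,{\rm d}^2s'\;c(\mathbf s)\,c(\mathbf s')\;\mathbf 1\big[|\mathbf s-\mathbf s'|<r\big], \tag{16}
$$

where $\mathbf 1[\cdots]$ equals one if the condition holds and zero otherwise.

We choose axes $(1,2)$ with $\mathbf b$ along the first. The source is $c(\mathbf s)=c_b(\mathbf s-\mathbf b/2)+c_b(-\mathbf s-\mathbf b/2)$, where

$$
c_b(\mathbf u)=\nabla\rho(\mathbf u)\times\nabla\varphi(\mathbf b+\mathbf u)=-b\,u_2\,w(\mathbf u),\qquad w(\mathbf u)=\frac{\rho'(u)}{u}\,\frac{\varphi'(|\mathbf b+\mathbf u|)}{|\mathbf b+\mathbf u|}. \tag{17}
$$

The function $w$ is non–negative, even in $u_2$, and supported in $u\le R$.

Now let $r>2R$. If both points in (16) belong to the same nucleus, the condition on their separation always holds. These terms are then proportional to $(\int c_b)^2$, which vanishes because $c_b$ is odd in $u_2$. Only the two equal interference terms survive, and we have

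$$
\mathcal I(r)=\int_0^\infty{\rm d}b\;\mathcal K(r,b)\,W(b), \tag{18}
$$

with

$$
\mathcal K(r,b)=-\frac{4\pi b^3}{r}\int{\rm d}^2u\,{\rm d}^2v\;u_2v_2\,w(\mathbf u)w(\mathbf v)\;\mathbf 1\big[|\mathbf b+\mathbf u+\mathbf v|<r\big].
$$

The sign of this kernel follows on folding the integral onto $u_2,v_2>0$. Write $X=b+u_1+v_1$. The two quadrants with $u_2v_2>0$ each contribute $\mathbf 1[X^2+(u_2+v_2)^2<r^2]$. The other two each contribute $-\mathbf 1[X^2+(u_2-v_2)^2<r^2]$. The first condition implies the second, so that

$$
\mathcal K(r,b)=\frac{8\pi b^3}{r}\int_{u_2,v_2>0}{\rm d}^2u\,{\rm d}^2v\;u_2v_2\,w(\mathbf u)w(\mathbf v)\;\mathbf 1\big[(u_2-v_2)^2<r^2-X^2<(u_2+v_2)^2\big]\;\ge0. \tag{19}
$$

The condition in (19) requires $r=|\mathbf b+\mathbf z|$ for some $\mathbf z$ with $|\mathbf z|\le|\mathbf u+\mathbf v|\le2R$. The kernel thus vanishes for $|b-r|>2R$. Its integral over $b$ is strictly positive, since $\rho'$ is not identically zero.

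That integral is $\mathcal I(r)$ evaluated at $W=1$. It is obtained from the ordinary cross section without absorption, for which Parseval's theorem in $\mathbf b$ gives

$$
\Sigma_V^{(0)}(q)=\int\frac{{\rm d}^2k}{(2\pi)^2}\,k_y^2\,(q-2k_x)^2\left[\frac{F(k^2+\mu^2)}{k^2+\mu^2}\,\frac{F((\mathbf q-\mathbf k)^2+\mu^2)}{(\mathbf q-\mathbf k)^2+\mu^2}\right]^2 .
$$

We arrive at our main result. For every $r>2R$ and every selection probability $W$,

$$
\boxed{\;\overline W(r)\equiv\frac{\int{\rm d}q\,q^4J_1(qr)\,\Sigma_V(q)}{\int{\rm d}q\,q^4J_1(qr)\,\Sigma_V^{(0)}(q)}=\frac{\int{\rm d}b\;\mathcal K(r,b)\,W(b)}{\int{\rm d}b\;\mathcal K(r,b)}\;} \tag{20}
$$

with $\mathcal K\ge0$, and consequently

$$
\inf_{|b-r|\le2R}W(b)\;\le\;\overline W(r)\;\le\;\sup_{|b-r|\le2R}W(b). \tag{21}
$$

The ratio defining $\overline W$ involves only the measured distribution and the elastic form factor. No expansion in $R/b$ or $\mu b$ has been made.

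The actual resolution is much finer than the window in (21). For $r\gg R$ and $\mu R\ll1$, the indicator in (19) becomes $2u_2v_2\,\delta(r-X)/r$, and $u_2w\to\varphi'(r)\,\partial_2\rho/r$. Integrating by parts in $u_2$ and $v_2$, we find

$$
\mathcal K(r,b)\simeq\frac{\mu^2K_1^2(\mu r)}{\pi r}\,P(r-b). \tag{22}
$$

Here $P$ is the distribution of $u_1+v_1$ for two points drawn independently from the charge density. Its variance is $2r_{\rm ch}^2/3$, corresponding to a width of 4.5 fm for lead.

As a check on the sign and normalization, consider point charges. Then $H=K_0(\mu b)/2\pi$, and (14) gives

$$
\Sigma_V=\frac1{2\pi q^2}\int{\rm d}b\;b\,W(b)\,\mu^2K_1^2(\mu b)\left[1-\frac{2J_1(qb)}{qb}\right].
$$

The closure relation for $J_1$ yields $\mathcal I(r)=W(r)\,\mu^2K_1^2(\mu r)/\pi r$ for $r>0$, in agreement with (22). In this limit $\overline W=W$ pointwise.

## 3 Results

### 3.1 Neutron classes and the exclusivity veto

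By (10), the numerator of (20) is measured by summing over events with the weight

$$
g_r=q^3J_1(qr)\left[\frac12+\frac{\cos4\Delta\phi}{a}\right]. \tag{23}
$$

The denominator is the same sum in the theory with $W=1$. Both may be integrated over any range of $M$ and $\theta$, and over $r$ against a non–negative window. The ratio remains a positive average of $W$. If the window is smooth and of compact support in $r>2R$, the resulting weight falls faster than any power of $q$.

For a selection of the form (4), we can now separate the two probabilities:

$$
\overline S=\overline W_{0n0n}+\overline W_{0nXn}+\overline W_{XnXn},\qquad
\overline p=\frac{\overline W_{XnXn}+\frac12\overline W_{0nXn}}{\overline S}. \tag{24}
$$

The first is the average of $S$ with weight $\mathcal K$. Once the window lies outside the range of the strong interaction, it is the probability of surviving the exclusivity veto, which is the quantity modelled in [11]. If $S$ is non–decreasing, (21) also gives the pointwise bounds

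$$
\overline S(b-2R)\le S(b)\le\overline S(b+2R),\qquad b>4R .
$$

The second quantity in (24) is the average of $p$ with weight $\mathcal KS$. It is independent of the beam luminosity and of the denominator in (20).

The assumption that the two ions break up independently can itself be tested. Inserting (4) gives

$$
4\,\overline W_{0n0n}\overline W_{XnXn}-\overline W_{0nXn}^{\,2}=4\,\overline S^{\,2}\,{\rm Var}(p), \tag{25}
$$

with the variance taken with weight $\mathcal KS$. The left–hand side must therefore lie between zero and $\overline S^{\,2}(p_{\max}-p_{\min})^2$, where the extrema refer to the window $|b-r|\le2R$. It is second order in the variation of $p$ across that window.

Three practical points should be noted.

- **Selection.** Events should be selected in $M$, $y$ and $\theta$. Cuts on the individual lepton momenta generate additional $\Delta\phi$ dependence [6].
- **Rapidity.** Since $\Sigma_V$ is even in $y$, a bin $|y|<y_0$ gives a correction of order $y_0^2$. Its kernel follows from (16) with the full source (13).
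- **Nuclear tail.** If the density has an exponential tail, (19) remains non–negative. The single–nucleus terms then involve only pairs of points more than $r$ apart, and fall exponentially once $r$ exceeds the nuclear diameter.

### 3.2 The acoplanarity distribution

At the LHC the best measured component of $\mathbf q$ is that normal to the lepton axis, $q_n=q\sin\Delta\phi$. Its magnitude is $\pi P_\perp$ times the acoplanarity. This component alone is sufficient.

Integrating the square bracket of (10) over $\mathbf q$ with the weight $\cos(q_nr)$ gives $2\pi[C_0(r)-aC_4(r)]$, where

$$
C_0=\int{\rm d}q\,q\,J_0(qr)\,(\Sigma_U+\Sigma_V),\qquad C_4=\int{\rm d}q\,q\,J_4(qr)\,(\Sigma_U-\Sigma_V).
$$

Two or more bins in $\theta$ separate these functions. We now use the identities

$$
\partial_r\nabla_r^2J_0(qr)=q^3J_1(qr),\qquad (r^{-1}\partial_r)^3\big[r^4J_4(qr)\big]=q^3r\,J_1(qr),
$$

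with $\nabla_r^2=r^{-1}\partial_r\,r\,\partial_r$. They give

$$
\mathcal I(r)=\frac1{2r}\Big(\frac1r\,\partial_r\Big)^3\big[r^4C_4\big]-\frac12\,\partial_r\nabla_r^2\,C_0. \tag{26}
$$

After integration against a smooth window, the derivatives can be moved from the data onto the window.

Equation (26) is local in $r$. In the resummed treatment of [9], final state radiation multiplies this cosine transform by a known Sudakov factor that is independent of the tag. To the accuracy of that factorization, radiation can be divided out before (26) is applied, and the factor is needed only near the distance being probed. Bin migration due to radiative energy loss [10] requires a separate correction.

### 3.3 The tagged spectrum and comparison to STAR data

The solution simplifies further when $\mu_ab\to0$. This limit is relevant for $XnXn$ events, where $b$ is typically about 20 fm. At the LHC, $1/\mu\simeq1000$ fm for $M=1$ GeV and $y=0$.

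At fixed $q\ne0$ the function $\Phi$ grows only logarithmically as $\mu_a\to0$, so (12) reduces to $U+iV=i(\tilde f_x+i\tilde f_y)/q$. Outside a nucleus, $(\partial_x+i\partial_y)\varphi=-1/(2\pi\bar s)$, where $\bar s=s_x-is_y$. For $b\ge2R$ we therefore have

$$
\tilde f_x+i\tilde f_y=e^{-i\mathbf q\cdot\mathbf b/2}\,G(\mathbf q)-e^{i\mathbf q\cdot\mathbf b/2}\,G(-\mathbf q),\qquad G(\mathbf q)=-\frac1{2\pi}\int{\rm d}^2u\,\frac{e^{-i\mathbf q\cdot\mathbf u}\,\rho(u)}{\bar b+\bar u}.
$$

Expanding in $\bar u/\bar b$ gives

$$
U+iV=-\frac1{\pi qb}\sum_{n\ge0}\beta_n\,e^{i(n+1)\psi}\,\sin\frac{\mathbf q\cdot\mathbf b-n\pi}{2}, \tag{27}
$$

where

$$
\beta_n=\frac1{b^n}\int{\rm d}^2u\;\rho(u)\,u^nJ_n(qu)=\Big(\!-\frac{2q}{b}\Big)^nF^{(n)}(q^2),\qquad|\beta_n|\le\frac{\kappa^n}{n!}.
$$

Since $\mathbf f$ is odd in $\mathbf s$, both $U$ and $V$ are real. We square (27) and use $\langle e^{ik\psi+iqb\cos\psi}\rangle_\psi=i^kJ_k(qb)$, to obtain

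$$
\langle U^2+V^2\rangle_\psi=\frac1{2\pi^2q^2b^2}\Big[\sum_n\beta_n^2-\sum_{n,m}(-1)^m\beta_n\beta_mJ_{n-m}(qb)\Big], \tag{28}
$$

$$
\langle U^2-V^2\rangle_\psi=\frac1{2\pi^2q^2b^2}\sum_{n,m}\beta_n\beta_m\,J_{n+m+2}(qb). \tag{29}
$$

Keeping only $\beta_0=F$, the distribution at fixed $b$ is proportional to

$$
\frac{F^2(q^2)}{q^2b^2}\Big[1-J_0(qb)-aJ_2(qb)\cos4\Delta\phi\Big].
$$

This is a two–slit pattern with destructive interference at small $q$, which explains why tags that select small $b$ broaden the spectrum. Equation (29) contains no single–nucleus term. In this limit the $\cos4\Delta\phi$ modulation is thus entirely an interference between the two ions.

The width of the spectrum can also be found. Let $m(u)$ be the fraction of the charge within transverse distance $u$ of the centre of an ion, so that $|\nabla\varphi|=m/(2\pi u)$. Parseval's theorem gives

$$
\int{\rm d}^2q\,(U^2+V^2)=\frac1{4\pi^2}\int{\rm d}^2s\;\frac{m^2(s_1)\,m^2(s_2)}{s_1^2s_2^2},
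$$

where $s_{1,2}$ are the distances to the two centres. Each $m^2$ is a superposition of step functions, and for $u+v\le b$,

$$
\int_{s_1>u,\;s_2>v}\frac{{\rm d}^2s}{s_1^2s_2^2}=\frac\pi{b^2}\left[\ln\Big(\frac{b^2}{u^2}-1\Big)+\ln\Big(\frac{b^2}{v^2}-1\Big)\right].
$$

To verify this, differentiate in $u$ or $v$ and use $\langle|\mathbf b+\mathbf u|^{-2}\rangle_\vartheta=1/(b^2-u^2)$. The constant is fixed at small $u,v$ by the conformal map $s\to s/(s-b)$.

The second moment is $(2\pi)^2\int{\rm d}^2s\,|\mathbf f|^2=2\int{\rm d}^2u\,\rho^2/(b^2-u^2)$. Hence

$$
\langle q^2\rangle_b=\frac{4\pi\displaystyle\int{\rm d}^2u\;\rho^2(u)\,\big(1-u^2/b^2\big)^{-1}}{\displaystyle\int{\rm d}m^2(u)\,\ln\big(b^2/u^2-1\big)}. \tag{30}
$$

For a uniform sphere, to which this formula extends by continuity,

$$
\langle q^2\rangle_b=\frac9{2R^2}\;\frac{1+R^2/(3b^2)+\cdots}{\ln(b^2/R^2)+\frac72-4\ln2-11R^2/(20b^2)+\cdots}.
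$$

With $R=7$ fm, appropriate for gold, we find $\langle q^2\rangle^{1/2}=43$, $37$ and $34$ MeV at $b=15$, $20$ and $25$ fm. For $XnXn$ events STAR measures $38.1\pm0.9$ MeV [5], and `SuperChic` gives 36.1 MeV [6]. This is a consistency check only. The quoted values include an average over $b$ and a cut $q<100$ MeV, and they correspond to $\mu b\sim0.3$, where a precise comparison requires (7).

## 4 Summary and Outlook

We have evaluated the leading order two–photon amplitude for extended ions analytically, for any final state and kinematics, with the convergence controlled by (9). For light leptons we have also solved the inverse problem. The ratio (20) of weighted cross sections is a positive average, over a few fm in impact parameter, of the probability to pass the neutron tag and exclusivity veto. That probability, which is a model input in [6] and in later calculations, can thus be obtained from the data. The same method separates the veto from neutron emission and tests whether the two ions break up independently.

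The inversion is exact at central rapidity, for $r>2R$ and within the cross section (3). It gives a local average of $W$, and we have not shown that $W$ can be recovered pointwise for extended ions. We have also not applied it to data or studied its statistical reach. The weight (23) oscillates, so large samples and good control of resolution and dissociative backgrounds will be needed.

A natural next step is to measure $\overline W$ in dilepton events with the vetoes used in the $J/\psi$ analyses. This would directly test the large flux corrections found in [11].
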